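\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Image}{Image}
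\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Test ideals via one system of Artin--Schreier equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blickle, Schwede and Tucker which
describes test ideals and multiplier ideals by traces from alterations. In
positive characteristic, the essential cover is obtained in a single step, by
solving one system of equations over the function field. The proof needs no
local cohomology, no induction, and no transformation rule under finite maps.
\end{abstract}

\maketitle

\section{Introduction}

M.~Blickle, K.~Schwede and K.~Tucker found one formula that produces the
multiplier ideal in characteristic zero and the test ideal in characteristic
$p>0$ \cite{BST}. In this paper we reduce the difficult half of their theorem
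to linear algebra and the following observation about a field containing a
Noetherian ring of characteristic $p$:
\begin{center}
\emph{A finitely generated submodule closed under $p$-th powers\\
consists of integral elements.}
\end{center}
Here is the theorem.

\begin{mainthm}[\cite{BST}; see Theorem \ref{thm.test} and Section
\ref{sec.zero}]
Let $X$ be a normal variety over a perfect field $k$, and let $\Delta$ be a
$\bQ$-divisor, not necessarily effective, with $K_X+\Delta$ $\bQ$-Cartier. Put
\[
J:=\bigcap_{\pi\colon Y\to X}\Image\Big(\pi_*\cO_Y(\up{K_Y-\pi^*(K_X+\Delta)})
\xrightarrow{\ \Tr_\pi\ }K(X)\Big),
\]
where $\pi$ ranges over the separable alterations with $Y$ regular.
\begin{enumerate}
\item[(a)] If $k$ has characteristic zero, then $J$ is the multiplier ideal
$\cJ(X;\Delta)$.
\item[(b)] If $k$ has characteristic $p>0$, then $J$ is the test ideal
$\tau(X;\Delta)$.
\end{enumerate}
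Allowing all normal $Y$ does not change $J$. Moreover, $J$ is the image for a
single separable alteration with $Y$ regular and $\pi^*(K_X+\Delta)$ Cartier.
\end{mainthm}

A short computation shows, in each characteristic, that every one of these
images contains the expected ideal. The difficulty is to find, in characteristic
$p$, an alteration whose image is no larger. This comes down to the next
statement, in which $\Phi$ is the trace of Frobenius. It is a form of
\cite[Theorem 3.2(b)]{BST}, and is closely related to work of K.~Smith
\cite{Smi94} and to unpublished work of M.~Hochster and Y.~Yao reported in
\cite{BST}.

\begin{theorem*}[Theorem \ref{thm.key}]
Let $R$ be a domain of finite type over a perfect field of characteristic $p>0$,
and let $M\subseteq\omega_R$ be a non-zero submodule with $\Phi(M)\subseteq M$.
Then $\Tr_{S/R}(\omega_S)\subseteq M$ for some finite separable extension of
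domains $R\subseteq S$.
\end{theorem*}

The proof in \cite{BST} builds $S$ by Noetherian induction. At each stage it
localizes at a generic point of the locus where the containment fails, and
passes to local cohomology by Matlis duality. It kills the resulting classes with
the equational lemma of M.~Hochster and C.~Huneke \cite{HH}, in the form due to
Huneke and G.~Lyubeznik \cite{HL}, and obtains separability from a theorem of
A.~Sannai and A.~Singh \cite{SS}. T.~Polstra and Schwede refine this method in
\cite{PS}. There are also two approaches to the underlying properties of the
absolute integral closure that use more theory: finite flat group schemes
\cite{Bha}, and perverse $\mathbb{F}_p$-sheaves with the Riemann--Hilbert
correspondence \cite{BBLSZ}.

Our argument runs as follows. Take a Noether normalization $A\subseteq R$, so
that $\omega_R=\Hom_A(R,A)$. Generators $m_1,\dots,m_n$ of $M$ over $A$ embed $R$
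in $A^n$. Because $\Phi(M)\subseteq M$, the Frobenius of $R$ extends to $A^n$.
Solving a system of equations of Artin--Schreier type, we extend the inclusion of
$R$ in a separable closure of its fraction field to a Frobenius-equivariant map
on $A^n$. By the observation above, the images $\sigma_i$ of the basis vectors
are integral. They satisfy
\[
r=m_1(r)\sigma_1+\dots+m_n(r)\sigma_n\qquad\text{for all }r\in R.
\]
So every $A$-linear map $\psi\colon S=R[\sigma_1,\dots,\sigma_n]\to A$ restricts
on $R$ to $\sum\psi(\sigma_i)m_i\in M$, and this is the assertion.

The rest of the proof also becomes shorter. In \cite{BST} the passage to pairs
uses a transformation rule for test modules under finite maps
\cite[Proposition 4.4]{BST} (\textit{cf.} \cite{ST}), and characteristic zero uses
another one for multiplier ideals \cite[Theorem 8.1]{BST}. We need only a
containment in each case, and verify it directly. From outside we use the formal
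properties of the trace listed in Section \ref{sec.trace}, the existence of the
two ideals named in the theorem, and A.~J.~de Jong's theorem, which serves only
to make $Y$ regular.

Several ideas below are borrowed. Adjoining roots of additive equations and
reading off integrality is the mechanism of the equational lemma \cite{HH,HL},
and systems like ours are classical, \textit{cf.} \cite{Lan}. Changing a linear
term to gain separability appears in \cite{Sin,SS,PS}. Lemma \ref{lem.root} is the
covering trick of \cite[Lemma 4.5]{BST}. Proposition \ref{prop.easy} is Smith's
argument \cite{Smi97} as adapted in \cite{BST}, and Proposition \ref{prop.zero} is
a standard discrepancy computation, \textit{cf.} \cite[Section 2.3]{KM}. These
three are proved in full here. What we believe to be new is the use of a Frobenius
action on a finitely generated module containing $R$, through Lemma
\ref{lem.extension}, to produce the cover all at once.

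Sections \ref{sec.prelim}--\ref{sec.zero} contain the whole proof of the Main
Theorem. In Section \ref{sec.Ffinite} we show that the same lemma yields the
version for $F$-finite schemes, \cite[Theorem 4.6]{BST}.

\section{Traces, pairs and their ideals}\label{sec.prelim}

Through Section \ref{sec.zero} we work with varieties over a perfect field $k$.
An \emph{alteration} is a proper surjective generically finite morphism of
integral schemes, and a \emph{finite cover} is a finite alteration. An alteration,
or a finite extension of domains, is \emph{separable} if the extension of fraction
fields is. In characteristic $p$ we write $q=p^e$.

\subsection{The trace map}\label{sec.trace}

The canonical sheaf $\omega_X$ is torsion-free of rank one, and we view it inside
its generic stalk $\omega_{K(X)}$. If $X$ is normal and $D$ is an integral
divisor, the non-zero sections of $\omega_X(D)$ are the $\eta\in\omega_{K(X)}$
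with $\Div\eta+D\geq0$. We use the following standard facts from duality theory
\cite{Har,Con}.

\begin{enumerate}
\item[(T1)] An alteration $\pi\colon Y\to X$ has a non-zero $\cO_X$-linear trace
$\Tr_\pi\colon\pi_*\omega_Y\to\omega_X$. Traces are compatible with composition
and with restriction to open subsets of $X$. We also write $\Tr_\pi$ for the map
on generic stalks, and $\Tr_{S/R}$ for the trace of a finite extension
$R\subseteq S$.
\item[(T2)] For a finite extension of domains $R\subseteq S$, the map
\[
\omega_S\to\Hom_R(S,\omega_R),\qquad
\eta\mapsto\big(a\mapsto\Tr_{S/R}(a\eta)\big),
\]
is an isomorphism.
\item[(T3)] In characteristic $p$, (T1) and (T2) apply also to the iterates of
the absolute Frobenius. We regard the trace of $F^e$ as an additive map
$\Phi^e\colon\omega_X\to\omega_X$ with $\Phi^e(a^q\eta)=a\Phi^e(\eta)$. As
Frobenius commutes with every morphism, $\Phi^e\circ\Tr_\pi=\Tr_\pi\circ\Phi^e$.
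\item[(T4)] The space $\omega_{K(X)}$ consists of the rational differential forms
of top degree. If $\pi$ is separable, then
$\Tr_\pi(a\,\pi^*\eta)=\Tr_{K(Y)/K(X)}(a)\,\eta$ for $a\in K(Y)$.
\end{enumerate}

\subsection{Pairs and covers}\label{sec.pairs}

Let $X$ be normal and let $\Gamma:=K_X+\Delta$ be $\bQ$-Cartier. Fix
$s\in\omega_{K(X)}$ with $\Div s=K_X$, and identify $K(X)$ with $\omega_{K(X)}$ by
$f\mapsto fs$. For an alteration $\pi\colon Y\to X$ with $Y$ normal, set
\[
J_\pi:=\Tr_\pi\big(\pi_*\omega_Y(-\down{\pi^*\Gamma})\big)\subseteq\omega_{K(X)}.
\]
This is a non-zero coherent sheaf. If $\pi$ is separable, we take
$K_Y=\Div(\pi^*s)$, and then $J_\pi$ is the image appearing in the Main Theorem.

\begin{lemma}\label{lem.round}
Let $\rho\colon Z\to Y$ be an alteration with $Z$ and $Y$ normal, and let $D$ be
a $\bQ$-Cartier $\bQ$-divisor on $Y$. Then
\[
\Tr_\rho\big(\rho_*\omega_Z(-\down{\rho^*D})\big)\subseteq\omega_Y(-\down{D}).
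\]
In particular $J_{\pi\circ\rho}\subseteq J_\pi$, and in characteristic $p$ we have
$\Phi^e\big(\omega_Y(-\down{qD})\big)\subseteq\omega_Y(-\down{D})$.
\end{lemma}

\begin{proof}
It suffices to check this near each codimension one point of $Y$, where we may
write $\down{D}=\Div t$. Then $\down{\rho^*D}\geq\Div_Z t$, so
$\omega_Z(-\down{\rho^*D})\subseteq t\omega_Z$. The trace carries the latter into
$t\omega_Y=\omega_Y(-\down{D})$. For the last two assertions take $D=\pi^*\Gamma$
and $\rho=F^e$ respectively.
\end{proof}

A finite separable cover of a non-empty open subset of $X$, with normal source,
extends to one of $X$: normalize $X$ in its function field. Finitely many such
covers are dominated by a single one, the normalization of $X$ in a compositum.
We will use this to globalize local constructions.

\begin{lemma}\label{lem.root}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose $X=\Spec R$ and $n\Gamma=\Div g$, where $0\neq g\in R$,
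$n\geq2$, and $p\mid n$ if the characteristic is $p>0$. Then there are a finite
separable extension $R\subseteq R'$ of normal domains and $h\in R'$ such that $h^n$
is a unit multiple of $g$. In particular, $\Gamma$ pulls back to $\Div h$.
\item[(b)] In general, $\Gamma$ pulls back to a Cartier divisor on some normal
finite separable cover of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h$ be a root of $x^n+gx+g$. It is separable over $K(X)$, since in
characteristic $p$ the derivative of this polynomial is $g\neq0$. Let $R'$ be the
normalization of $R$ in $K(X)(h)$. Then $h\in R'$ and $h^n=-g(h+1)$. Modulo $h+1$
this equation reads $(-1)^n=0$, so $h+1$ is a unit.

(b) On a small affine open set, adding a principal divisor makes $\Gamma$
effective, and then (a) applies. Cover $X$ by finitely many such sets and dominate
the resulting covers.
\end{proof}

\subsection{The two ideals}

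\begin{definition}
In characteristic zero, the \emph{multiplier ideal} is $\cJ(X;\Delta):=J_\mu$,
where $\mu$ is any log resolution of $(X,\Delta)$; see \cite{Hir,Laz}.

In characteristic $p$, suppose first that $\Delta\geq0$. The \emph{test ideal}
$\tau(X;\Delta)$ is the coherent ideal sheaf whose sections on each non-empty
affine open set $\Spec R$ form the smallest non-zero ideal $I$ such that
\[
\phi(F^e_*I)\subseteq I\quad\text{for all $e>0$ and all }
\phi\in\Hom_R\big(F^e_*R(\up{(q-1)\Delta}),R\big);
\]
see \cite{Sch} for its existence. For arbitrary $\Delta$ it is defined locally by
the rule $\tau(X;\Delta+\Div t)=t\cdot\tau(X;\Delta)$.
\end{definition}

We restate the definition of the test ideal in terms of $\Phi$, in the usual way.
Let $X=\Spec R$ and $K=K(X)$. Call an $R$-submodule $N\subseteq\omega_K$
\emph{$\Gamma$-stable} if
\[
\Phi^e(uN)\subseteq N\quad\text{whenever $e\geq0$, $u\in K^\times$ and }
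\Div u\geq(q-1)\Gamma.
\]

\begin{lemma}\label{lem.stable}
The test ideal $\tau(X;\Delta)$ is the smallest non-zero $\Gamma$-stable submodule
of $\omega_K$.
\end{lemma}

\begin{proof}
Since $\Phi^e(t^{q-1}u\cdot t\eta)=t\,\Phi^e(u\eta)$, a module $N$ is
$\Gamma$-stable exactly when $tN$ is $(\Gamma+\Div t)$-stable. So we may assume
$\Delta\geq0$.

By (T2) for $F^e$, every $K$-linear map $F^e_*\omega_K\to\omega_K$ is
$\Phi^e(u\,\cdot\,)$ for some $u\in K$. Let $P$ be a prime of height one. Again by
(T2), $\Phi^e(R_P\eta)\subseteq\omega_{R_P}$ if and only if $\ord_P\eta\geq0$.
Rescaling, $\Phi^e(R_P\eta)\subseteq R_Ps$ if and only if
$\ord_P\eta\geq q\ord_Ps$. Hence, for $u\neq0$, the map $\Phi^e(u\,\cdot\,)$ sends
$R(\up{(q-1)\Delta})s$ into $Rs$ if and only if
\[
\Div u-\up{(q-1)\Delta}+K_X\geq qK_X,
\]
that is, if and only if $\Div u\geq(q-1)\Gamma$. Thus $Rs$ is $\Gamma$-stable, and
$\tau(X;\Delta)$ is its smallest non-zero $\Gamma$-stable submodule. Any non-zero
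$\Gamma$-stable $N$ therefore satisfies
$N\supseteq N\cap Rs\supseteq\tau(X;\Delta)$.
\end{proof}

\section{Stable submodules via finite covers}\label{sec.key}

In this section and the next, the characteristic is $p>0$. An additive map
$\theta$ between $A$-modules is \emph{$p$-linear} if $\theta(aw)=a^p\theta(w)$ for
all $a\in A$. The following lemma is the source of our covers.

\begin{lemma}[extension lemma]\label{lem.extension}
Let $A\subseteq R$ be a finite extension of Noetherian domains of characteristic
$p$. Let $W$ be a finitely generated $A$-module containing $R$ as a submodule, and
suppose that the Frobenius of $R$ extends to a $p$-linear map
$\theta\colon W\to W$. Then there are a finite separable extension of domains
$R\subseteq S$ and an $A$-linear map $\lambda\colon W\to S$ with $\lambda(r)=r$ for
all $r\in R$.
\end{lemma}

\begin{proof}
If $A$ is a field, take $S=R$ and any linear retraction. Assume it is not, so that
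every non-zero ideal of $A$ is infinite. Let $Q\subseteq K$ be the fraction fields
of $A\subseteq R$, and let $V=W\otimes_AQ$. Then $V$ contains $R\otimes_AQ=K$, and
$\theta$ extends to a $p$-linear map on $V$ which is the Frobenius on $K$. We may
replace $W$ by its image in $V$. Choose a $Q$-basis $v_1,\dots,v_l$ of a complement
to $K$ in $V$, and write
\[
\theta(v_i)=b_i+\sum_jc_{ij}v_j\qquad(b_i\in K,\ c_{ij}\in Q).
\]

\emph{We may assume $\det(c_{ij})\neq0$.} Let $\theta'\colon V\to V$ be the
$p$-linear map which kills $K$ and fixes each $v_i$. Since $W$ is finitely generated
and spans $V$, the elements $t\in A$ with $t\theta'(W)\subseteq W$ form a non-zero
ideal. For each such $t$, the map $\theta+t\theta'$ satisfies the hypothesis of the
lemma, and its matrix is $(c_{ij})+t\cdot\mathrm{Id}$. This is invertible for all but
finitely many $t$.

\emph{The equations.} Consider the system
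\begin{equation}\label{eq.system}
\xi_i^p=b_i+\sum_jc_{ij}\xi_j\qquad(1\leq i\leq l).
\end{equation}
After homogenizing, we have $l$ hypersurfaces in $\mathbb{P}^l$, so they have a
common point over $\overline K$. It is not at infinity, where the equations become
$\xi_1^p=\dots=\xi_l^p=0$. Thus \eqref{eq.system} has a solution
$(\xi_1,\dots,\xi_l)$ in $\overline K$. The Jacobian matrix of the system is the
invertible matrix $-(c_{ij})$, so $L=K(\xi_1,\dots,\xi_l)$ is finite and separable
over $K$.

\emph{Integrality.} Let $\lambda\colon V\to L$ be the $Q$-linear map which is the
identity on $K$ and sends $v_i$ to $\xi_i$. Then
\[
\lambda(\theta v)=\lambda(v)^p\qquad\text{for all }v\in V,
\]
because both sides are $p$-linear in $v$ and agree on $K$ and on the $v_i$. So the
finitely generated $A$-module $\lambda(W)$ is closed under $p$-th powers. For
$y\in\lambda(W)$, the chain of submodules $Ay+Ay^p+\dots+Ay^{p^j}$ stabilizes, which
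gives a monic equation for $y$ over $A$. Hence $S=R[\lambda(W)]\subseteq L$ is finite
over $R$.
\end{proof}

\begin{theorem}\label{thm.key}
Let $R$ be a domain of finite type over $k$, and let $M\subseteq\omega_R$ be a
non-zero submodule with $\Phi(M)\subseteq M$. Then there is a finite separable
extension of domains $R\subseteq S$ with $\Tr_{S/R}(\omega_S)\subseteq M$.
\end{theorem}

\begin{proof}
Choose a Noether normalization $A=k[x_1,\dots,x_d]\subseteq R$, and identify
$\omega_A$ with $A$ by choosing a generator. Write $T=\Tr_{R/A}\colon\omega_R\to A$.
Let $m_1,\dots,m_n$ generate $M$ over $A$, and consider the $A$-linear map
\[
\iota\colon R\to A^n,\qquad\iota(r)=\big(T(rm_1),\dots,T(rm_n)\big).
\]
It is injective. Indeed, if $\iota(r)=0$, then $T$ vanishes on the $R$-module $rM$.
So $rM=0$ by (T2), and $r=0$.

Next we extend Frobenius to $A^n$. The module $F_*A$ has a finite basis
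$\{\beta_\nu\}$ over $A$. By (T2) for Frobenius, its coordinate functions have the
form $\Phi(\gamma_\nu\,\cdot\,)$ with $\gamma_\nu\in A$. In other words,
$a=\sum_\nu\beta_\nu\Phi(\gamma_\nu a)^p$ for every $a\in A$. Taking $a=T(r^pm_i)$
and using (T3), we get
\[
T(r^pm_i)=\sum_\nu\beta_\nu\,T\big(r\,\Phi(\gamma_\nu m_i)\big)^p.
\]
Each $\Phi(\gamma_\nu m_i)$ lies in $M$, and so is an $A$-linear combination of the
$m_j$. Therefore
\[
T(r^pm_i)=\sum_ja_{ij}\,T(rm_j)^p
\]
with $a_{ij}\in A$ independent of $r$. The $p$-linear map $\theta\colon A^n\to A^n$
given by $\theta(w)_i=\sum_ja_{ij}w_j^p$ thus satisfies $\theta(\iota(r))=\iota(r^p)$.

Lemma \ref{lem.extension} now gives a finite separable extension $S$ and an
$A$-linear map $\lambda\colon A^n\to S$ with $\lambda(\iota(r))=r$. If
$\sigma_1,\dots,\sigma_n\in S$ are the images of the basis vectors, this says
\[
r=\sum_iT(rm_i)\,\sigma_i\qquad\text{for all }r\in R.
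\]
Given $\eta\in\omega_S$, put $m=\sum_i\Tr_{S/A}(\sigma_i\eta)\,m_i\in M$. For every
$r\in R$ we have
\[
T\big(r\Tr_{S/R}(\eta)\big)=\Tr_{S/A}(r\eta)
=\sum_iT(rm_i)\Tr_{S/A}(\sigma_i\eta)=T(rm).
\]
By (T2), $\Tr_{S/R}(\eta)=m\in M$.
\end{proof}

\begin{example}
Let $p=2$, $A=k[x,y]$, $R=A[z]/(z^2+xyz+x^2y+xy^2)$ and $M=(x,y,z)\omega_R$. For
suitable generators of $M$, and $a,b\in A$, we have
\[
\iota(a+bz)=(a,\,xb,\,yb),\qquad
\theta(w_1,w_2,w_3)=(w_1^2+yw_2^2+xw_3^2,\ yw_2^2,\ xw_3^2).
\]
An equivariant $\lambda$ sends the basis vectors to $1,u,v$, where
\[
u^2=y+yu,\qquad v^2=x+xv,\qquad z=xu+yv.
\]
The first and third equations imply the second, so $S=R[u,v]$ is separable of degree
at most two over $R$. Every $A$-linear map $S\to A$ sends $z$ into $(x,y)$, which says
that its restriction to $R$ lies in $M$.
\end{example}

\section{Test ideals via finite covers}\label{sec.test}

We return to a pair $(X,\Delta)$ with $\Gamma=K_X+\Delta$ $\bQ$-Cartier, and begin
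with the easy containment.

\begin{proposition}\label{prop.easy}
For every alteration $\pi\colon Y\to X$ with $Y$ normal,
$\tau(X;\Delta)\subseteq J_\pi$.
\end{proposition}

\begin{proof}
We may assume that $X$ is affine. By Lemma \ref{lem.stable} it suffices to show that
$J_\pi$ is $\Gamma$-stable. Let $\eta$ be a non-zero global section of
$\omega_Y(-\down{\pi^*\Gamma})$, and let $\Div u\geq(q-1)\Gamma$. Then
\[
\Div(u\eta)\geq\down{\Div_Yu+\pi^*\Gamma}\geq\down{q\,\pi^*\Gamma}.
\]
By Lemma \ref{lem.round}, $\Phi^e(u\eta)$ is again a section of
$\omega_Y(-\down{\pi^*\Gamma})$. Hence
$\Phi^e(u\Tr_\pi\eta)=\Tr_\pi(\Phi^e(u\eta))$ lies in $J_\pi$.
\end{proof}

\begin{theorem}\label{thm.test}
There is a finite separable cover $\pi\colon Y\to X$, with $Y$ normal and
$\pi^*\Gamma$ Cartier, such that $J_\pi=\tau(X;\Delta)$.
\end{theorem}

\begin{proof}
Write $\tau=\tau(X;\Delta)$. By Proposition \ref{prop.easy} we need only arrange that
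$\pi^*\Gamma$ is Cartier and $J_\pi\subseteq\tau$. Both conditions persist on further
covers, by Lemma \ref{lem.round}. As explained in Section \ref{sec.pairs}, the problem
is therefore local on $X$. Adding $\Div t$ to $\Delta$ multiplies both $J_\pi$ and
$\tau$ by $t$. So we may assume that $X=\Spec R$, that $\Gamma\geq0$, and that
$n\Gamma=\Div g$ with $g\in R$ and $p\mid n$.

Take $R'$ and $h$ from Lemma \ref{lem.root}(a). Choose $0\neq b\in R$ with
$b\,\omega_R\subseteq\tau$, and set
\[
M=\sum_{e\geq0}\Phi^e(bg\,\omega_{R'})\subseteq\omega_{R'}.
\]
This is a non-zero $R'$-submodule with $\Phi(M)\subseteq M$. We claim that
$\Tr_{R'/R}(hM)\subseteq\tau$. Fix $e$ and let $j=\down{q/n}$. Then $h^q\in g^jR'$,
so
\[
\Tr_{R'/R}\big(h\,\Phi^e(bg\,\omega_{R'})\big)
=\Phi^e\big(bg\Tr_{R'/R}(h^q\omega_{R'})\big)
\subseteq\Phi^e(g^{j+1}b\,\omega_R)
\subseteq\Phi^e(g^{j+1}\tau).
\]
Since $\Div g^{j+1}=n(j+1)\Gamma\geq(q-1)\Gamma$ and $\tau$ is $\Gamma$-stable, the last
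module lies in $\tau$. This proves the claim.

By Theorem \ref{thm.key} there is a finite separable extension $R'\subseteq S$ with
$\Tr_{S/R'}(\omega_S)\subseteq M$. By (T1) we may replace $S$ by its normalization.
For $\pi\colon\Spec S\to X$ we have $\pi^*\Gamma=\Div h$, and therefore
\[
J_\pi=\Tr_{S/R}(h\,\omega_S)=\Tr_{R'/R}\big(h\Tr_{S/R'}(\omega_S)\big)
\subseteq\Tr_{R'/R}(hM)\subseteq\tau.\qedhere
\]
\end{proof}

\section{Multiplier ideals via alterations}\label{sec.zero}

In characteristic zero a log resolution already attains the multiplier ideal, so only
the analog of Proposition \ref{prop.easy} requires proof.

\begin{proposition}\label{prop.zero}
Suppose that $k$ has characteristic zero. For every alteration $\pi\colon Y\to X$ with
$Y$ normal, $\cJ(X;\Delta)\subseteq J_\pi$.
\end{proposition}

\begin{proof}
We may assume that $X$ is affine. Let $\mu\colon X'\to X$ be a log resolution, so that
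$B=\mu^*\Gamma-K_{X'}$ has simple normal crossings support. By Lemma \ref{lem.round} we
may replace $Y$ by the normalized closure of the graph of $Y\dashrightarrow X'$, and so
assume $\pi=\mu\circ\rho$. Let $0\neq f\in\cJ(X;\Delta)$, which means
$\Div_{X'}f\geq\down{B}$. By (T4), $\Tr_\pi(f\pi^*s)=(\deg\pi)fs$. So it suffices to show
that $f$ is a section of $\cO_Y(\up{K_Y-\pi^*\Gamma})$, that is,
\[
\delta:=\ord_E(f)+\ord_E(K_Y-\rho^*K_{X'}-\rho^*B)>-1
\]
for every prime divisor $E\subseteq Y$.

On an open subset of $X'$ meeting $\rho(E)$, choose \'etale coordinates $x_1,\dots,x_d$
with $B=\sum b_i\Div x_i$. Put
\[
w_i=\ord_E(x_i)\geq0,\qquad
\kappa=\ord_E\big(\rho^*(dx_1\wedge\dots\wedge dx_d)\big)\geq0.
\]
Then $\kappa=\ord_E(K_Y-\rho^*K_{X'})$ and $\ord_E(f)\geq\sum\down{b_i}w_i$, so
\[
\delta\geq\kappa-\sum_i(b_i-\down{b_i})w_i.
\]
If all $w_i$ vanish, then $\delta\geq0$. Otherwise $\delta>\kappa-\sum w_i$, and the right
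side is the order along $E$ of $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}$. If $t$
is a uniformizer at $E$, each $dx_i/x_i$ is the sum of $w_i\,dt/t$ and a form regular at the
generic point of $E$. The wedge product thus has at most a simple pole, and $\delta>-1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $I$ be $\cJ(X;\Delta)$ or $\tau(X;\Delta)$, according to the characteristic. By
Propositions \ref{prop.easy} and \ref{prop.zero}, $I\subseteq J_\pi$ for every alteration
$\pi$ with normal source.

There is a separable alteration $\pi_0\colon Y_0\to X$ with $Y_0$ normal, $\pi_0^*\Gamma$
Cartier and $J_{\pi_0}\subseteq I$. In characteristic $p$ this is Theorem \ref{thm.test}. In
characteristic zero, take a log resolution $\mu$, then a finite cover on which
$\mu^*\Gamma$ becomes Cartier (Lemma \ref{lem.root}(b)), and apply Lemma \ref{lem.round}.

By \cite[Theorem 4.1]{dJ}, every variety over a perfect field has a separable alteration
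with regular source. Let $\rho\colon Y\to Y_0$ be one, and let $\pi=\pi_0\circ\rho$. Then
$\pi^*\Gamma$ is Cartier and
\[
I\subseteq J_\pi\subseteq J_{\pi_0}\subseteq I.
\]
So the intersection, whether over regular or over normal $Y$, equals $I$ and is attained by
$\pi$.
\end{proof}

\section{$F$-finite schemes}\label{sec.Ffinite}

This section is not needed for the Main Theorem. We adopt the conventions of \cite{BST}:
$X$ is a Noetherian separated integral $F$-finite scheme with a dualizing complex
$\omega_X^\bullet$ and a fixed isomorphism $\omega_X^\bullet\cong F^!\omega_X^\bullet$, and
the source of an alteration $\pi$ carries $\pi^!\omega_X^\bullet$. Then (T1)--(T3) hold.
Such schemes are excellent \cite{Kun}, so normalizations are finite. A Noether normalization
need not exist, but a free resolution supplies the module $W$ in its place.

\begin{theorem}\label{thm.keyF}
Theorem \ref{thm.key} holds whenever $X=\Spec R$ satisfies these conventions.
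\end{theorem}

\begin{corollary}[{\cite[Theorem 4.6]{BST}}]\label{cor.F}
Let $X$ be normal and as above, with $K_X+\Delta$ $\bQ$-Cartier. Then
$\tau(X;\Delta)\subseteq J_\pi$ for every alteration with normal source, and equality holds
for some finite separable cover. If $X$ is a variety over an $F$-finite field, equality also
holds for some alteration with regular source.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm.keyF}]
Shift $\omega_R^\bullet$ so that its lowest cohomology $\omega_R$ is in degree zero, and let
$\bD=\mathbf{R}\!\Hom_R(-,\omega_R^\bullet)$. On bounded complexes with finitely generated
cohomology we have $\bD\bD\cong\mathrm{id}$ and, by duality for the finite map $F$,
$F_*\bD\cong\bD F_*$ \cite{Har}. Put $C=\bD(M)$, and let
$\iota\in H^0(C)=\Hom_R(M,\omega_R)$ be the inclusion. Dualizing $\Phi\colon F_*M\to M$ gives
\[
\theta\colon C\to\bD(F_*M)\cong F_*C.
\]
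On $H^0$, the isomorphism here matches $\alpha\in F_*\Hom_R(M,\omega_R)$ with
$\Phi\circ F_*\alpha$. Since $\iota\circ\Phi=\Phi\circ F_*\iota$, we have
$\theta(\iota)=\iota$.

Represent $C$ by a bounded above complex $P^\bullet$ of finite free modules. Then $\theta$ is
represented by a chain map $P^\bullet\to F_*P^\bullet$, which induces a $p$-linear map on
\[
W=\coker(P^{-1}\to P^0)\supseteq H^0(C)\supseteq R\iota\cong R.
\]
This map sends $r\iota$ to $r^p\iota$. Lemma \ref{lem.extension}, with $A=R$, gives a finite
separable extension $S$ and an $R$-linear map $\lambda\colon W\to S$ with $\lambda(\iota)=1$.

The composite $P^0\to W\to S$ is a chain map from $P^\bullet$ to $S$, placed in degree zero.
So in the derived category the inclusion $R\to S$ factors as $R\to C\to S$. The first arrow
sends $1$ to $\iota$, and is therefore dual to $M\to\omega_R\to\omega_R^\bullet$. Applying
$\bD$, we find that $\bD(S)\to\omega_R^\bullet$ factors through $M\to\omega_R^\bullet$. On
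$H^0$ this says that $\Tr_{S/R}\colon\omega_S\to\omega_R$ factors through $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.F}]
The lemmas of Section \ref{sec.prelim} and the proofs of Section \ref{sec.test} do not use
(T4). They apply unchanged, with Theorem \ref{thm.keyF} in place of Theorem \ref{thm.key}. A
variety over any field has an alteration with regular source \cite[Theorem 4.1]{dJ}, so the
last assertion follows from Lemma \ref{lem.round}.
\end{proof}

\section{Further remarks and a question}

\begin{remark}[Flatness]
Take $M=\omega_R$ in the proof of Theorem \ref{thm.key}. It shows that, for every finite
extension domain $R$ of $A=k[x_1,\dots,x_d]$, the inclusion of $R$ in the absolute integral
closure $A^+$ factors through a finite free $A$-module. Hence $A^+$ is flat over $A$. This
recovers, for polynomial rings, the theorem of Hochster and Huneke \cite{HH}.
\end{remark}

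\begin{remark}[The degree of the cover]
In \cite[Question 9.4]{BST} it is asked how to identify covers that compute the test ideal.
The cover in Theorem \ref{thm.key} is written down from generators of $M$ and the action of
$\Phi$ on $M$. Suppose that $M$ has $n$ generators over $A$ and that $R$ has rank $r$ over $A$.
Then \eqref{eq.system} has $n-r$ unknowns, and the monomials with all exponents less than $p$
span the field it generates. So $S$ can be chosen of degree at most $p^{\,n-r}$ over $R$.
\end{remark}

\begin{question}[Smallest covers]
How far can the least degree of a cover as in Theorem \ref{thm.key} be from the best bound
$p^{\,n-r}$ obtained by varying the Noether normalization?
\end{question}

\end{document}
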